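\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\Ham}{\mathcal{H}}

\begin{document}
\title{Free energy and blue-noise spectrum of digital halftoning\\
at exponentially low temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equilibrium statistical mechanics of digital halftoning, the
representation of a grayscale image by binary dots. Inoue, Saika and Okada
wrote this problem as a disordered antiferromagnetic Ising model. By simulated
annealing they observed that its low-energy states have little power at low
frequencies. We prove an asymptotically exact form of this observation. Let
$\hat W$ be the transfer function of the eye, $\beta$ the inverse temperature,
and $\rho$ the frequency average of $\frac12\log(1+\beta|\hat W|^2)$. Suppose
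that $\rho$ is small compared with the inverse logarithm of the range of the
filter. Then, for every image whose tones avoid black and white, the free
energy per pixel is a Gaussian log-determinant of order $\rho$, with an error
$O(\rho^2)$. The power spectrum of the dots is the corresponding blue-noise
spectrum, with root-mean-square relative error $O(\rho)$ in amplitude. The
interaction need not be weak. For a Gaussian filter of width $\sigma$ the
results hold up to $\log\beta$ of order $\sigma/\sqrt{\log\sigma}$, and the
free-energy formula fails at $\log\beta=16\sigma$. We also construct a
linear-time randomized error-diffusion algorithm whose output is within
relative entropy $O(\rho^2)$ per pixel of the Boltzmann--Gibbs distribution.
Finally, we count the threshold masks of a given visual quality and give a
condition under which inverse halftoning can be made free of error.
\end{abstract}
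\maketitle

\section{Introduction}
\label{sec:intro}

Many tasks in information processing can be written as spin systems with
quenched disorder, and image processing is a standard example
\cite{Nishi,Tanaka}. In digital halftoning one replaces a grayscale image by
black and white dots. This works because the eye is a low-pass filter: its
contrast sensitivity decays rapidly with the spatial frequency
\cite{Analoui,Mannos}. A good halftone therefore keeps its noise at high
frequencies, and such noise is called \emph{blue} \cite{Ulichney}.

Practical methods include threshold masks, error diffusion \cite{Floyd}, and
direct minimization of the perceived squared error \cite{Analoui,Pappas}.
Inoue, Saika and Okada \cite{ISO} took the squared error as a Hamiltonian for
the threshold mask and identified the system as an antiferromagnetic Ising
model in which the image is the disorder. They annealed it for a test image
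and found a power spectrum dominated by high frequencies. They also noticed
textures like those of error diffusion. These findings were numerical. Another
lattice Gibbs model of blue noise was proposed recently in \cite{Yi}.

Rigorous results have come mainly from sigma-delta quantization. In one
dimension, one-bit schemes of arbitrary order \cite{DD} and of exponential
accuracy \cite{Gunturk,DGK} are known, as are entropy bounds on their accuracy
\cite{KW}. For images, errors polynomially small in the oversampling ratio are
proved in \cite{KV}; see also \cite{KL}. If the schemes of \cite{Gunturk} are
run along the rows and the order is optimized for a Gaussian filter of width
$\sigma$, the resulting error bound is $\exp(-{\rm const}\cdot\sigma^{2/3})$.
These constructions produce particular good patterns. They do not say how many
good patterns there are or what a typical one looks like.

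The natural guess for those questions is the random phase approximation, which
replaces each spin by a Gaussian variable of the same variance. It is the
first correction to mean-field theory for long-range forces at fixed
temperature \cite{LSB}. It is a theorem for certain weakly coupled Coulomb
gases \cite{Kennedy}, and related Gaussian formulas count lattice points in
polytopes \cite{BH}. For particles with band-limited interactions, an
approximate low-temperature theory was developed in \cite{TZS}. As far as we
know, no earlier theorem covers the regime needed for high-quality halftones.
There the volume is infinite, the image is arbitrary, and flipping a single
pixel costs exponentially more than the temperature.

In this paper we prove that the Gaussian formulas for the free energy and the
spectrum hold in that regime. We also prove that a randomized error diffusion
approximates the equilibrium state. Several ingredients are borrowed. Our
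variational formula is a discrete relative of that of Bou\'e and Dupuis
\cite{BD}. The causal filter comes from the factorization of Helson and
Lowdenslager \cite{HL}, and the role of $\int\log$ in noise shaping is
classical \cite{GC}. Randomized rounding with linear feedback appears in
\cite{ALS} and, with Cholesky feedback, in \cite{QuIP}. The sheared scanning
order is known from parallel error diffusion \cite{Metaxas}. What we add is a
proof that such feedback nearly minimizes the free energy among \emph{all}
distributions of dots, and a way to run it on arbitrarily large images without
overload.

The paper is organized as follows. Section~\ref{sec:model} defines the model.
Section~\ref{sec:free} states the main theorem and bounds the free energy from
below. Section~\ref{sec:alg} constructs the algorithm, which gives the
matching upper bound. Section~\ref{sec:appl} treats the Gaussian filter and
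inverse halftoning, and Sec.~\ref{sec:summary} is a summary. The appendices
check our hypothesis for common filters and show the limits of the theorem.

\section{Statistical-mechanical model of halftoning}
\label{sec:model}

\subsection{Threshold masks}

Pixels are the points of the torus $\Lambda=(\mathbb Z/n\mathbb Z)^2$, and
$N=n^2$. The image and the mask have values $g_j,t_j\in\{0,\dots,Q-1\}$. The
halftone is $h_j=1$ if $g_j\ge t_j$ and $h_j=0$ otherwise. If all masks have
equal weight, the $h_j$ are independent with means
\begin{equation}
p_j=(g_j+1)/Q .
\end{equation}
We write $P_p$ for this product distribution and call $p$ the tone of the
image. From now on $p$ may be any real vector in $[\delta,1-\delta]^\Lambda$,
where $\delta\in(0,1/2)$ is fixed. No smoothness or randomness of $p$ is
assumed.

\subsection{The visual filter and the Hamiltonian}

The eye is described by a continuous function $\hat W$ on
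$(\mathbb R/2\pi\mathbb Z)^2$ with $\hat W(-k)=\overline{\hat W(k)}$. Let $W$
be the real convolution operator on $\Lambda$ with eigenvalue $\hat W(k)$ on
$e_k=N^{-1/2}(e^{ik\cdot j})_j$, for $k\in(2\pi/n)\Lambda$. The halftone noise
is $x=h-p$, and the Hamiltonian is its perceived size,
\begin{equation}
\Ham(h)=\tfrac12\|Wx\|^2 .
\label{eq:H}
\end{equation}
Summing over masks gives the partition function, the dimensionless free energy
and the Boltzmann--Gibbs distribution of the dots:
\begin{equation}
Z=Q^{-N}\sum_t e^{-\beta\Ham}=\sum_hP_p(h)e^{-\beta\Ham(h)},\qquad
f=-\frac1N\log Z,\qquad
\mu(h)=\frac{P_p(h)e^{-\beta\Ham(h)}}{Z}.
\end{equation}
The power spectrum of a distribution of dots is $S(k)=\E|e_k^*x|^2$.

In (\ref{eq:H}) both the image and the halftone pass through the filter, as is
usual \cite{Pappas}. In \cite{ISO} the filtered halftone is compared with the
unfiltered image. That model has the same form after a change of tone. Indeed,
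for a tone $\pi\in(0,1)^\Lambda$ let $p$ be the unique minimizer, necessarily
interior, of
$\mathcal M(q)=\mathcal D(P_q\|P_\pi)+\frac\beta2\|g-Wq\|^2$. Here
$\mathcal D$ denotes relative entropy. Then
\begin{equation}
P_\pi(h)\,e^{-\beta\|g-Wh\|^2/2}
=e^{-\mathcal M(p)}P_p(h)\,e^{-\beta\|W(h-p)\|^2/2}.
\label{eq:reduce}
\end{equation}
To see this, note that the logarithm of the ratio of the two sides is affine
in $h$, vanishes at $h=p$, and has gradient $-\nabla\mathcal M(p)=0$. Our
results thus apply to the model of \cite{ISO} whenever this deconvolved tone
lies in $[\delta,1-\delta]^\Lambda$.

\subsection{The corresponding Gaussian system}

Put
\begin{equation}
v_j=p_j(1-p_j),\quad V={\rm diag}(v_j),\quad
a(k)=\beta|\hat W(k)|^2,\quad A=\beta W^\tp W,\quad K=V^{-1}+A .
\end{equation}
If the $x_j$ were Gaussian with variances $v_j$ under $P_p$, the free energy
and the spectrum would be
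\begin{equation}
f_0=\frac1{2N}\log\det(I+V^{1/2}AV^{1/2}),\qquad S_0(k)=e_k^*K^{-1}e_k .
\label{eq:gauss}
\end{equation}
For a uniform tone, $S_0(k)=v/(1+va(k))$.

Our small parameter is
\begin{equation}
\rho=\frac12\int\log(1+a),
\end{equation}
where $\int$ is the average over $k\in[-\pi,\pi]^2$. It can be small even when
$a$ is huge, provided that $a$ is huge only on a small set. Since $f_0$
increases with each $v_j$, it lies between $\delta(1-\delta)\rho-o(1)$ and
$\rho+o(1)$ as $n\to\infty$.

We define the \emph{range} $R$ as the least integer $R\ge2$ for which there is
a real even trigonometric polynomial $\varphi$, of degree at most $R$ in each
variable, with
\begin{equation}
\varphi\ge\log(1+a),\qquad \int\varphi\le2\rho+\rho^2 .
\label{eq:range}
\end{equation}
It is finite whenever $\rho>0$. Only $\log R$ will matter, and
Appendix~\ref{app:range} gives polynomial bounds on $R$ for the usual filters.

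\section{Free energy and power spectrum}
\label{sec:free}

\begin{theorem}
\label{thm:main}
There are $\varepsilon,C>0$, depending only on $\delta$, with the following
property. Suppose that $0<\rho\log R\le\varepsilon$. Then for all
$n\ge n_0(\beta,\hat W,\delta)$ and all $p\in[\delta,1-\delta]^\Lambda$,
\begin{equation}
|f-f_0|\le C\rho^2,
\label{eq:mainf}
\end{equation}
and the power spectrum of $\mu$ satisfies
\begin{equation}
\frac1N\sum_k\left(\sqrt{\frac{S(k)}{S_0(k)}}-1\right)^2\le C\rho^2 .
\label{eq:mainS}
\end{equation}
Moreover, given $p$ and $\varphi$, a randomized algorithm with
$N(R/\rho)^{O(1)}$ expected arithmetic operations outputs a halftone whose
distribution $\nu$ satisfies $\mathcal D(\nu\|\mu)\le C\rho^2N$ and
(\ref{eq:mainS}).
\end{theorem}

In the proof, $C$ denotes constants depending only on $\delta$. Terms of size
$O(n)$ may also depend on $\beta$ and $\hat W$, but not on $p$. We absorb them
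into $C\rho^2N$ by increasing $n_0$. We write $\|z\|_K^2=z^\tp Kz$, use
$\preceq$ for the order of quadratic forms, and let $\mathbf 1_j$ be the unit
vector at pixel $j$.

\subsection{A causal filter and a scanning order}

Call $l\in\mathbb Z^2$ positive if $l_2>0$, or if $l_2=0$ and $l_1>0$. Write
$\varphi=\varphi_0+\varphi_++\overline{\varphi_+}$, where
$\varphi_+=\sum_{l\ {\rm positive}}\varphi_le^{-ik\cdot l}$. Since
$\varphi\ge0$, we have $|\varphi_l|\le\varphi_0\le3\rho$, and so
$|\varphi_+|\le R^2$ for small $\rho$. Set
\begin{equation}
\hat T=\sum_{q=0}^{s}\frac{(-\varphi_+)^q}{q!}=\sum_lT_le^{-ik\cdot l},
\qquad s=\lceil8R^2+2\log(1/\rho)\rceil .
\end{equation}
The Taylor remainder gives
$|\hat Te^{\varphi_+}-1|\le e^{2R^2}(eR^2/s)^s\le\rho^2$. The $T_l$ are real,
$T_0=1$, and the other nonzero $T_l$ have $l$ positive and
$|l|_\infty\le sR$. With $\lambda=(1+\rho^2)^2e^{\varphi_0}$ we obtain
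\begin{equation}
0<(1+a)|\hat T|^2\le\lambda,\qquad
0\le\log\lambda\le2\rho+3\rho^2,\qquad
\sum_{l\ne0}T_l^2\le\lambda-1\le C\rho .
\label{eq:T}
\end{equation}
The last bound is Parseval's identity. Let $T$ also denote convolution with
this kernel, and define
\begin{equation}
G=T^\tp(V^{-1}-I)T+\lambda I .
\end{equation}
From (\ref{eq:T}),
\begin{equation}
T^\tp KT\preceq G,\qquad I\preceq G\preceq CI,\qquad
G_{jj}\le v_j^{-1}+C\rho .
\label{eq:G}
\end{equation}
Thus $G$ is well conditioned, however large $K$ is.

We relabel the pixels by the automorphism
$(l_1,l_2)\mapsto(l_1+sRl_2,l_2)$. In the new coordinates the kernel of $T$ is
supported in $[0,r]^2$, with $r=sR(sR+1)$. Put $M=\lceil r/\rho^2\rceil$. The
\emph{blocks} are the $M\times M$ squares of the grid $M\mathbb Z^2$ contained
in $[0,n-M)^2$. Their union is the \emph{bulk}, and the remaining $O(n)$
pixels form the \emph{frame}.

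We scan the blocks in lexicographic order, the pixels of each block in
lexicographic order, and the frame last. The notation $j<i$ and the word
``triangular'' refer to this order. For a bulk pixel $j$, the vector
$T\mathbf 1_j$ equals $1$ at $j$ and vanishes before $j$.

\subsection{A variational formula}

For any distribution $\nu$ of dots, define
\begin{equation}
\Phi(\nu)=\mathcal D(\nu\|P_p)+\tfrac12\E\|x\|_A^2=Nf+\mathcal D(\nu\|\mu).
\label{eq:Phi}
\end{equation}
Under $\nu$ we split the noise into a predictable part and an innovation:
\begin{equation}
b_j=\E[x_j\mid h_i,\ i<j],\qquad w_j=x_j-b_j .
\end{equation}
The $w_j$ are martingale differences with $|w_j|\le1$. By the chain rule,
$\mathcal D(\nu\|P_p)=\sum_j\E I_j(b_j)$, where
\begin{equation}
I_j(b)=(p_j+b)\log\frac{p_j+b}{p_j}+(1-p_j-b)\log\frac{1-p_j-b}{1-p_j}.
\end{equation}
We have $I_j''\ge4$. The function $J_j(b)=I_j(b)-b^2/(2v_j)$ satisfies
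$|J_j(b)-\tau_jb^3|\le Cb^4$ on its whole domain, for a constant
$|\tau_j|\le C$. Since $\E x_j^2=\E w_j^2+\E b_j^2$, we get
\begin{equation}
\Phi(\nu)=\frac12\E\|x\|_K^2-\frac12\sum_j\frac{\E w_j^2}{v_j}
+\sum_j\E J_j(b_j).
\label{eq:master}
\end{equation}

The last sum measures the departure from the Gaussian system. It cannot be
bounded directly, because $b_j$ might be large at a few pixels. We shall
compare $b$ with a linear function $m$ of the past innovations. Being a
martingale sum with small coefficients, $m$ is small under \emph{every} $\nu$.

Call a lower triangular matrix $L$ with unit diagonal \emph{admissible} if its
rows have norms bounded independently of $n$ and $p$, and
\begin{equation}
\sum_{j\ne i}(L_{ij}^2+L_{ji}^2)\le C\rho\quad(i\in{\rm bulk}),\qquad
\sum_{i\in{\rm bulk}}\sum_{j\ne i}|L_{ij}|^3\le C\rho^2N .
\end{equation}

\begin{lemma}
\label{lem:mom}
Let $L$ be admissible, $m=(L-I)w$ and $\Delta=\E\|b-m\|^2$. Then
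\begin{align}
\sum_i\left(\E m_i^4+|\E m_i^3|\right)&\le C\bigl(\rho^2N+\rho\sqrt{N\Delta}\bigr),
\label{eq:mom}\\
\sum_j(\E w_j^2-v_j)^2&\le C(\rho^2N+\Delta).
\label{eq:var}
\end{align}
If also $v_j^{-1}\le d_j\le v_j^{-1}+C\rho$ in the bulk, then
\begin{equation}
\Bigl|\sum_{j\in{\rm bulk}}\bigl[(d_j-v_j^{-1})\E w_j^2-\log(v_jd_j)\bigr]\Bigr|
\le C\bigl(\rho^2N+\rho\sqrt{N\Delta}\bigr).
\label{eq:log}
\end{equation}
\end{lemma}

\noindent\emph{Proof.}
Frame pixels contribute $O(n)$. For $i$ in the bulk, the Azuma--Hoeffding
inequality gives $\E m_i^2\le C\rho$ and $\E m_i^4\le C\rho^2$. With
$\Delta_i=\E(b_i-m_i)^2$, it follows that
$(\E b_i^2)^{1/2}\le C\sqrt\rho+\sqrt{\Delta_i}$.

Put $m_{i,j}=\sum_{l<j}L_{il}w_l$. Expanding the cube one increment at a time,
and using $\E m_{i,j}=0$, gives
\begin{equation}
\E m_i^3=\sum_{j<i}\left\{L_{ij}^3\E w_j^3
+3L_{ij}^2\E[m_{i,j}(w_j^2-v_j)]\right\}.
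\end{equation}
The conditional mean of $w_j^2$ is $(p_j+b_j)(1-p_j-b_j)$, which differs from
$v_j$ by at most $|b_j|$. The last expectation is therefore at most
$C\sqrt\rho\,(\E b_j^2)^{1/2}$ in absolute value. Only bulk pixels precede a
bulk pixel. Summing over $i$ and using the bound on the columns of $L$, we get
\[
\sum_{i\in{\rm bulk}}|\E m_i^3|\le C\rho^2N
+C\rho^{3/2}\sum_{j\in{\rm bulk}}\bigl(\sqrt\rho+\sqrt{\Delta_j}\bigr).
\]
This proves (\ref{eq:mom}).

Next, $\E w_j^2-v_j=(1-2p_j)\E b_j-\E b_j^2$. Here
$|\E b_j|\le\sqrt{\Delta_j}$, because $\E m_j=0$. In the bulk we also have
$\E b_j^2\le\min\{1,C\rho+2\Delta_j\}\le C\rho+2\sqrt{\Delta_j}$. This proves
(\ref{eq:var}). Finally, (\ref{eq:log}) follows from (\ref{eq:var}), the
Cauchy--Schwarz inequality and $|v_jd_j-1-\log(v_jd_j)|\le C\rho^2$.
\hfill$\square$

\medskip
We shall check admissibility with the following fact.

\begin{lemma}
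\label{lem:con}
Let $X$ be lower triangular with operator norm at most $1$. If
$X_{ii}\ge1-\eta$, the off-diagonal parts of row $i$ and of column $i$ have
squared norm at most $2\eta$. If also $X_{jj}\ge1-\eta$ for some $j<i$, then
$|X_{ij}|\le2\eta$.
\end{lemma}

\noindent\emph{Proof.}
Rows and columns have norm at most $1$, which gives the first claim. The
matrix $2I-X-X^\tp$ is positive semidefinite. Its diagonal entries at $i$ and
$j$ are at most $2\eta$, and its $(i,j)$ entry is $-X_{ij}$. \hfill$\square$

\subsection{Lower bound on the free energy}

Take the Cholesky factorization $L^\tp KL=D={\rm diag}(d_j)$, with $L$ lower
triangular and of unit diagonal. Then $2Nf_0=\sum_j\log(v_jd_j)$. The pivot
$d_j$ is the minimum of $\|z\|_K^2$ over vectors that equal $1$ at $j$ and
vanish before $j$. Hence $v_j^{-1}\le d_j\le\|K\|$. For $j$ in the bulk we may
take $z=T\mathbf 1_j$, and (\ref{eq:G}) gives $d_j\le v_j^{-1}+C\rho$.

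Since $V^{-1}\preceq K$, the matrix $X=V^{-1/2}LD^{-1/2}$ has norm at most
$1$. Its diagonal entries in the bulk are at least $1-C\rho$.
Lemma~\ref{lem:con} now shows that $L$ is admissible.

Let $\nu$ be arbitrary and $m=(L-I)w$, so that $x=Lw+(b-m)$. The $j$th entry
of $L^{-1}(b-m)$ is determined by the dots before $j$. Therefore
\[
\E\,(b-m)^\tp KLw=\E\,[L^{-1}(b-m)]^\tp Dw=0,
\]
and $\E\|x\|_K^2=\sum_jd_j\E w_j^2+\E\|b-m\|_K^2$. Equation
(\ref{eq:master}) becomes
\begin{equation}
\Phi(\nu)=\frac12\sum_j(d_j-v_j^{-1})\E w_j^2+\frac12\E\|b-m\|_A^2
+\sum_j\E\left[J_j(b_j)+\frac{(b_j-m_j)^2}{2v_j}\right].
\label{eq:exact}
\end{equation}

For scalars $b\in[-p_j,1-p_j]$ and $m\in\mathbb R$ we have
\begin{equation}
J_j(b)+\frac{(b-m)^2}{2v_j}\ge(b-m)^2+\tau_jm^3-Cm^4 .
\label{eq:scalar}
\end{equation}
If $|m|>\delta/2$, this holds for large $C$, since $b$ and $J_j$ are bounded.
Otherwise regard the left side as a function of $b$. Its second derivative is
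$I_j''\ge4$. At $b=m$ it has value $J_j(m)$ and derivative
$J_j'(m)=O(m^2)$. So it is at least $J_j(m)-Cm^2|b-m|+2(b-m)^2$, and
(\ref{eq:scalar}) follows.

Insert (\ref{eq:scalar}) into (\ref{eq:exact}), apply Lemma~\ref{lem:mom}, and
use $C\rho\sqrt{N\Delta}\le\Delta/2+C^2\rho^2N/2$. We conclude that, for every
$\nu$,
\begin{equation}
\Phi(\nu)\ge Nf_0-C\rho^2N+\tfrac12\E\|b-m\|_{I+A}^2 .
\label{eq:lower}
\end{equation}
The choice $\nu=\mu$ gives $f\ge f_0-C\rho^2$.

\subsection{The spectrum of a nearly optimal distribution}
\label{sec:spec}

Suppose that $\Phi(\nu)\le Nf_0+C\rho^2N$. We show that $\nu$ satisfies
(\ref{eq:mainS}). By (\ref{eq:lower}),
\begin{equation}
\Delta\le\E\|x-Lw\|_{I+A}^2\le C\rho^2N .
\label{eq:close}
\end{equation}
Put $c_{kj}=|e_k^*L\mathbf 1_j|^2$. The spectrum of $Lw$ is
$S_1(k)=\sum_jc_{kj}\E w_j^2$. Since $K^{-1}=LD^{-1}L^\tp$, we also have
$S_0(k)=\sum_jc_{kj}/d_j$. The triangle inequality gives
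\[
(\sqrt S-\sqrt{S_1})^2\le\E|e_k^*(x-Lw)|^2,\qquad
(\sqrt{S_1}-\sqrt{S_0})^2\le\sum_j\frac{c_{kj}}{d_j}
\Bigl(\sqrt{d_j\E w_j^2}-1\Bigr)^2 .
\]
Multiply by $1+a(k)$ and sum over $k$. Note that
$\sum_k(1+a(k))c_{kj}=\|L\mathbf 1_j\|_{I+A}^2\le d_j$. By (\ref{eq:close})
and (\ref{eq:var}),
\begin{equation}
\sum_k(1+a)(\sqrt S-\sqrt{S_0})^2
\le C\rho^2N+2\sum_j(d_j\E w_j^2-1)^2\le C\rho^2N .
\end{equation}
Finally $K\preceq C(I+A)$, so $1/S_0\le C(1+a)$. This gives (\ref{eq:mainS}).

\section{Generating halftones by randomized error diffusion}
\label{sec:alg}

It remains to construct $\nu$ with $\Phi(\nu)\le Nf_0+C\rho^2N$. Formula
(\ref{eq:exact}) suggests printing pixel $j$ with probability $p_j+m_j$. In a
large image this number will sometimes leave $[0,1]$. We cannot simply clip
it, because the clipped amount is not filtered and its energy is multiplied by
$\beta$. We therefore make the feedback local and redraw any block that would
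cause an overload.

\subsection{A local feedback matrix}

In this section $L$ and $d_j$ denote new objects. For each block $B$, factor
the principal submatrix $G_B$ as
$\Psi_B^\tp G_B\Psi_B={\rm diag}(d_j)_{j\in B}$, with $\Psi_B$ lower
triangular and of unit diagonal. Define the columns of $L$ by
\begin{equation}
L\mathbf 1_j=T\Psi_B\mathbf 1_j\quad(j\in B),\qquad
L\mathbf 1_j=\mathbf 1_j\quad(j\in{\rm frame}).
\end{equation}
Then $L$ is lower triangular with unit diagonal. By (\ref{eq:G}), for $j$ in
the bulk,
\begin{equation}
v_j^{-1}+\sum_{i\ne j}L_{ij}^2/v_i\le\|L\mathbf 1_j\|_K^2\le d_j
\le G_{jj}\le v_j^{-1}+C\rho .
\label{eq:piv}
\end{equation}
Since $G_B\succeq I$, we have $\|\Psi_B\|\le C$. It follows that
\begin{equation}
\|Lz\|_K^2\le C\|z\|^2\quad\mbox{for $z$ supported in the bulk.}
\label{eq:op}
\end{equation}

We check that $L$ is admissible. The columns are controlled by
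(\ref{eq:piv}). Consider the part of row $i$ that lies in the columns of a
block $B$.
\begin{itemize}
\item Suppose $i\in B$. The matrix $(v_i^{-1/2}L_{ij}d_j^{-1/2})_{i,j\in B}$
has norm at most $1$, because $T^\tp V^{-1}T\preceq G$. By
Lemma~\ref{lem:con}, the off-diagonal entries of this part are at most
$C\rho$, and their squares sum to at most $C\rho$.
\item Suppose $i\notin B$. This part is $(T_{i-l})_{l\in B}\Psi_B$, and its
squared norm is at most $C\rho$ by (\ref{eq:T}). It vanishes unless
$i\in B+[0,r]^2$.
\end{itemize}
Each row meets at most four blocks. At most $2rN/M\le2\rho^2N$ bulk rows meet
a block other than their own. Hence $L$ is admissible.

We also need
\begin{equation}
\frac12\sum_{j\in{\rm bulk}}\log(v_jd_j)\le Nf_0+C\rho^2N .
\label{eq:det}
\end{equation}
Let $G'$ be the direct sum of the $G_B$ and the identity on the frame. Entries
of $G$ vanish beyond distance $r$. So $G$ and $G'$ have the same principal
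submatrix on the bulk pixels farther than $r$ from the complement of their
block. This omits at most $4\rho^2N+O(n)$ pixels. Both matrices have spectrum
in $[1,C]$, and so do their Schur complements. Therefore
\[
\sum_{j\in{\rm bulk}}\log d_j=\log\det G'\le\log\det G+C\rho^2N .
\]

To compare $G$ with $K$, let $Y_0\preceq Y_1$ be positive definite, let
$U\succeq0$, and put $Y_t=(1-t)Y_0+tY_1$. Then
\[
\log\frac{\det(U+Y_1)}{\det(U+Y_0)}
=\int_0^1{\rm tr}\,[(U+Y_t)^{-1}(Y_1-Y_0)]\,dt
\le\log\frac{\det Y_1}{\det Y_0}.
\]
Take $U=V^{-1}-I$, $Y_0=I+A$ and $Y_1=\lambda(TT^\tp)^{-1}$, as (\ref{eq:T})
allows. Then $U+Y_0=K$ and $T^\tp(U+Y_1)T=G$, so
\[
\log\det G-\log\det K\le N\log\lambda-\sum_k\log(1+a(k))\le4\rho^2N
\]
for large $n$. This proves (\ref{eq:det}).

\subsection{The algorithm}

We treat the blocks in order. One \emph{trial} for a block $B$ visits its
pixels in order. At pixel $i$ it computes
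\begin{equation}
q_i=\Bigl[p_i+\sum_{j<i}L_{ij}u_j\Bigr]_0^1 ,
\label{eq:rule}
\end{equation}
where $[\,\cdot\,]_0^1$ denotes clipping to $[0,1]$. It sets $h_i=1$ with
probability $q_i$ and records the error $u_i=h_i-q_i$. The trial is
\emph{accepted} if
\begin{equation}
\Bigl|\sum_{j\in B,\ j<i}L_{ij}u_j\Bigr|\le\delta/4
\quad\mbox{for every pixel } i\in\Lambda .
\label{eq:accept}
\end{equation}
Otherwise it is discarded and repeated. After the last block, the frame is
filled once by rule (\ref{eq:rule}). Let $\nu$ be the distribution of the
output.

During a trial the $u_j$ are bounded martingale differences. At most $4M^2$ of
the sums in (\ref{eq:accept}) are nonzero, and in each of them the squared
coefficients add up to at most $C\rho$. Whatever the earlier blocks contain,
the Azuma--Hoeffding inequality bounds the rejection probability by
$8M^2e^{-1/(C\rho)}$. Since $\log M\le C\log(R/\rho)$, this is at most $1/2$
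when $\varepsilon$ is small. This is the only step that needs $\rho\log R$,
rather than just $\rho$, to be small.

Each block thus needs at most two trials on average. The factorization and
each trial cost $M^{O(1)}$ operations, which gives the stated running time.

\subsection{Free energy of the output}

Every pixel receives feedback from at most four blocks. By (\ref{eq:accept})
its total feedback is at most $\delta$ in absolute value. Hence no clipping
occurs in the accepted output, and
\begin{equation}
x=Lu\quad\mbox{exactly.}
\end{equation}

Rejection introduces a small bias. Define $b$ and $w$ under $\nu$ as before.
Then $u=w+\eta$, where $\eta_j=p_j+b_j-q_j$ vanishes on the frame. Given the
earlier blocks, the accepted law of $B$ is the trial law conditioned on an
event of probability at least $1/2$. Its relative entropy with respect to the
trial law is therefore at most $\log2$. The chain rule and Pinsker's
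inequality give $2\sum_{j\in B}\E\eta_j^2\le\log2$. So
$\E\|\eta\|^2\le N/M^2\le\rho^4N$.

With $m=(L-I)w$ we have $b-m=x-Lw=L\eta$. By (\ref{eq:op}),
\begin{equation}
\Delta\le\E\|x-Lw\|_K^2\le C\rho^4N .
\label{eq:bias}
\end{equation}
By orthogonality of the $w_j$ and (\ref{eq:piv}),
$\E\|Lw\|_K^2\le\sum_{\rm bulk}d_j\E w_j^2+O(n)\le CN$. The Cauchy--Schwarz
inequality now gives
\begin{equation}
\E\|x\|_K^2\le\sum_{j\in{\rm bulk}}d_j\E w_j^2+C\rho^2N .
\label{eq:xK}
\end{equation}

For scalars $b$ and $m$ we have $J_j(b)\le\tau_jm^3+Cm^4+C|b-m|$. For
$|m|\le1$ this holds because $b^3$ and $b^4$ are Lipschitz on $[-1,1]$, and
for $|m|>1$ because $J_j$ is bounded. Together with (\ref{eq:mom}) and
(\ref{eq:bias}), it yields $\sum_j\E J_j(b_j)\le C\rho^2N$. Substituting this
and (\ref{eq:xK}) into (\ref{eq:master}), and using (\ref{eq:log}) and
(\ref{eq:det}), we find
\begin{equation}
\Phi(\nu)\le\frac12\sum_{j\in{\rm bulk}}(d_j-v_j^{-1})\E w_j^2+C\rho^2N
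\le Nf_0+C\rho^2N .
\label{eq:upper}
\end{equation}

By (\ref{eq:Phi}), $Nf=\Phi(\mu)\le\Phi(\nu)$. Thus (\ref{eq:lower}) and
(\ref{eq:upper}) prove (\ref{eq:mainf}), and also
$\mathcal D(\nu\|\mu)=\Phi(\nu)-Nf\le C\rho^2N$. Section~\ref{sec:spec}
applies to both $\mu$ and $\nu$. This completes the proof of
Theorem~\ref{thm:main}.

\section{Blue noise, the number of good masks and inverse halftoning}
\label{sec:appl}

\subsection{The Gaussian filter}

Let $\hat W(k)=e^{-\sigma^2|k|^2/2}$ on $[-\pi,\pi]^2$, with $\sigma$ large,
and put $\ell=\log\beta$. We always take $n$ large first. For
$0\le\ell\le16\sigma$, polar coordinates give
\begin{equation}
\rho=\frac{\mathcal L(\beta)}{8\pi\sigma^2}+O(e^{-\sigma^2}),\qquad
\mathcal L(z)=\int_0^\infty\log(1+ze^{-t})\,dt=-{\rm Li}_2(-z).
\label{eq:rhoG}
\end{equation}
For $z\ge1$ we have $\mathcal L(z)=\frac12\log^2z+O(1)$. By
Appendix~\ref{app:range}, $\log R=O(\log\sigma)$. Theorem~\ref{thm:main}
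therefore applies for
\begin{equation}
0\le\ell\le\ell_*=\varepsilon'\sigma/\sqrt{\log\sigma},
\end{equation}
where $\varepsilon'>0$ depends only on $\delta$.

\emph{Free energy.} For a uniform tone with $v=p(1-p)$,
\begin{equation}
f=-\frac{{\rm Li}_2(-\beta v)}{8\pi\sigma^2}
+O\!\left(\frac{(1+\ell)^4}{\sigma^4}\right).
\end{equation}
For a general image, $f_0$ lies between its values for $v=\delta(1-\delta)$
and $v=1/4$. So for $1\le\ell\le\ell_*$,
\begin{equation}
f=\frac{\ell^2}{16\pi\sigma^2}
\left[1+O\!\left(\frac1\ell+\frac{\ell^2}{\sigma^2}\right)\right].
\label{eq:univ}
\end{equation}
The leading term does not depend on the image.

\emph{Spectrum.} For a uniform tone with $\beta v>1$,
\begin{equation}
S_0(k)=\frac{v}{1+e^{\sigma^2(k_c^2-|k|^2)}},\qquad
k_c=\frac{\sqrt{\log(\beta v)}}{\sigma}.
\end{equation}
This spectrum is isotropic, flat above $k_c$ and strongly suppressed below
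$k_c$. By (\ref{eq:mainS}), for $0<\eta<1$ the modes with $|S/S_0-1|>\eta$
form a fraction $O((1+\ell)^4/(\eta^2\sigma^4))$ of all modes. The disc
$|k|<k_c$ contains a fraction $k_c^2/4\pi$. Hence, if $\ell\to\infty$ and
$\ell=o(\sigma^{2/3})$, then $S/S_0\to1$ for all but a vanishing fraction of
the modes inside this disc. If $\ell=o(\sigma^{1/2})$, the same holds in the
transition shell $\sigma^2\bigl||k|^2-k_c^2\bigr|\le1$.

\emph{Number of good masks.} Let $\omega$ be the fraction of the $Q^N$ masks
with $\Ham\le Ne^{-\ell}$. Writing $Z$ as a function of $\beta$, we have
\[
Z(e^\ell)-e^{-N}\le\omega\le e^{N/\sigma^2}Z(e^\ell/\sigma^2).
\]
For $\log\sigma\ll\ell\le\ell_*$, equation (\ref{eq:univ}) then gives
\begin{equation}
\omega=\exp\left[-(1+o(1))\frac{N\ell^2}{16\pi\sigma^2}\right].
\end{equation}
In particular, every image with tone in $[\delta,1-\delta]^\Lambda$ has
ground-state energy per pixel at most
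$\exp(-\varepsilon'\sigma/\sqrt{\log\sigma})$. At $\ell=\ell_*$ the algorithm
reaches this value in expectation, since
$\beta\,\E\Ham\le\Phi(\nu)\le N$.

\subsection{Inverse halftoning without error}

For a fixed mask, many images share one halftone, so the inverse problem is
ill posed \cite{ISO}. A mask that depends on the image can remove this
ambiguity. Assume the hypothesis of Theorem~\ref{thm:main}, and let
$H_2$ be the binary entropy function in nats.

Since $H_2(p_j+b)=H_2(p_j)+H_2'(p_j)b-I_j(b)$, the entropy of $\mu$ equals
\[
\sum_j\bigl[H_2(p_j)+H_2'(p_j)\E b_j\bigr]-\mathcal D(\mu\|P_p).
\]
By (\ref{eq:close}), $\sum_j|\E b_j|\le\sqrt{N\Delta}\le C\rho N$. Both
$\mathcal D(\mu\|P_p)$ and $\beta\,\E\Ham$ are at most $Nf\le C\rho N$. So the
entropy is at least $\sum_jH_2(p_j)-C\rho N$, and
$\mu(\beta\Ham>N)\le C\rho$.

Let $\mathcal N$ be the number of halftones with $\Ham\le N/\beta$. Splitting
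according to this event shows that the entropy is at most
$\log2+\log\mathcal N+C\rho N$. Therefore
\begin{equation}
\log\mathcal N\ge\sum_jH_2(p_j)-C\rho N .
\label{eq:count}
\end{equation}

Now let $P$ be any prior on images. Consider the images with tone in
$[\delta,1-\delta]^\Lambda$ for which $-\log P(g)$ is at most the right side
of (\ref{eq:count}). List them by decreasing probability. The position of $g$
in the list is at most $1/P(g)\le\mathcal N$. We can therefore give each image
in turn a halftone that has $\Ham\le N/\beta$ and has not been used before.
All these images are then recovered exactly from their dots, without knowledge
of the mask. This is an existence statement, and we do not claim an efficient
decoder.

\section{Summary}
\label{sec:summary}

We determined the free energy and the power spectrum of the halftoning spin
system when $\rho\log R$ is small. Both are given by the Gaussian expressions
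(\ref{eq:gauss}), uniformly over images whose tones avoid black and white. For
wide filters this includes exponentially low temperatures, and it turns the
suppression of low frequencies seen in \cite{ISO} into an explicit formula. A
randomized error diffusion approximates the equilibrium state in linear time,
which is consistent with the similarity of textures reported there.

Two questions remain open. For the Gaussian filter, a factor of order
$\sqrt{\log\sigma}$ in $\log\beta$ separates our range from the point where
the formula is known to fail, and we have not located the transition. Also,
highlights and shadows obey a different law, which we have not determined.
This excludes from (\ref{eq:reduce}) the images whose deconvolved tone
saturates.

\appendix

\section{The range of common visual filters}
\label{app:range}

We may assume $\rho\le1$. Suppose that $\psi\ge\log(1+a)$ is even, has
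Lipschitz constant $\kappa$, and satisfies $\int\psi\le2\rho+\rho^2/2$. By
Jackson's theorem, $\psi$ is uniformly within $C\kappa/R$ of a trigonometric
polynomial of degree $R$, which may be taken even. Approximating within
$\rho^2/4$ and adding $\rho^2/4$ gives (\ref{eq:range}). Thus
\begin{equation}
R\le2+C\kappa/\rho^2 .
\label{eq:jackson}
\end{equation}

\subsection{Contrast sensitivity functions}

Let $\hat W(k)=F(\sigma|k|)$ on $[-\pi,\pi]^2$, with $\sigma\ge2$ and
$1\le\beta\le e^\sigma$. Constants here may depend on $F$. In the examples
below, $\rho\ge1/(C\sigma^2)$.

For the Gaussian, and for the Mannos--Sakrison function
$F(y)=(c_1+c_2y)\exp(-c_3y^{1.1})$, we have $|(\log F)'(y)|\le C(1+y)$. We can
take $\psi=\log(1+a)$, with $\kappa\le C\sigma^2$.

The Analoui--Allebach function $F(y)=c_1(e^{-c_2y}-e^{-c_3y})\le1$ vanishes at
the origin and satisfies $|(\log F)'(y)|\le C(1+1/y)$. Put
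$\ell_1=\log(1+\beta)$ and $k_0=\rho/\sqrt{2\ell_1}$, and take
\[
\psi=\max\{\log(1+a),\ \ell_1(2-|k|/k_0)\}.
\]
The second term dominates for $|k|\le k_0$, and it adds at most
$\ell_1k_0^2=\rho^2/2$ to the average. Here
$\kappa\le C(\sigma+\ell_1/k_0)$.

In all three cases (\ref{eq:jackson}) gives $\log R=O(\log\sigma)$.

\subsection{Filters with a finite window}

If the kernel of $W$ is supported in a square of side $d$, then $1+a$ is a
positive trigonometric polynomial of degree at most $d$ in each variable. Fix
one variable. By the Fej\'er--Riesz theorem, $1+a=|P(z)|^2$ on $|z|=1$, where
the polynomial $P$ has at most $d$ roots, all outside the closed unit disc.

Each root $\zeta$ satisfies $|z-\zeta|\le e^y|e^{-y}z-\zeta|$ for $y>0$. So
$\log(1+a)$ is at most its Poisson average at radius $e^{-y}$ plus $2dy$.
Apply this in both variables with $y=\rho^2/(8d)$. We obtain a suitable $\psi$
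whose nonconstant Fourier coefficients are bounded by
$2\rho e^{-y(|l_1|+|l_2|)}$. Hence $\kappa\le Cy^{-3}$ and
$R\le Cd^3\rho^{-8}$. Theorem~\ref{thm:main} therefore applies to every such
filter once $\rho\log(2d)$ is small.

\section{Limits of the Gaussian formula}
\label{app:limits}

\subsection{The order of the error}

Take $W=I$, $p_j=1/2$ and $\beta$ small. Then $f=\beta/8$,
$f_0=\frac12\log(1+\beta/4)$ and $\rho\sim\beta/2$. So $f-f_0\sim\rho^2/16$,
and the order of the error in (\ref{eq:mainf}) cannot be improved in general.

\subsection{The range of temperatures}

We use a standard counting argument, in the spirit of \cite{KW}. Take the
Gaussian filter with $\ell=15\sigma$. By (\ref{eq:rhoG}), $\rho>4$ for large
$\sigma$. Choose $p$ uniformly in $[1/4,3/4]^\Lambda$.

If some $h$ has $\beta\Ham\le N/2$, then $\|h-p\|_{I+A}^2\le2N$. So $p$ lies
in one of $2^N$ ellipsoids, each of volume at most
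$(4\pi e)^{N/2}\det(I+A)^{-1/2}$. The probability of this is at most
$\bigl(4\sqrt{4\pi e}\,e^{-\rho+o(1)}\bigr)^N$, which tends to zero.

Most such images therefore have ground-state energy per pixel above
$\frac12e^{-15\sigma}$. At $\ell=16\sigma$ their free energy exceeds
$e^\sigma/2$, whereas $f_0$ and $\rho$ are less than $6$.

\subsection{The restriction on the tone}

Take the Gaussian filter, $d=\lceil\sigma\rceil$ and $n$ divisible by $d$. Let
$p_j=1/2$ on $d\mathbb Z^2$ and $p_j=0$ elsewhere. Under $P_p$ the noise is
supported on $d\mathbb Z^2$, and $\|x\|^2=N/(4d^2)$. Its spectrum has period
$2\pi/d$, so a fraction at least $d^{-2}$ of its power lies in
$|k|_\infty\le\pi/d$. There $|\hat W|^2\ge e^{-2\pi^2}$. Hence
$f\ge\beta e^{-2\pi^2}/(8d^4)$, which is much larger than $\rho$ already at
$\beta=\sigma^3$. Some restriction on extreme tones is thus necessary.

\end{document}
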